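\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\partial}

\title{Global existence and a sharp boundedness criterion for parabolic-elliptic chemotaxis models with singular sensitivity and regular logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the chemotaxis system
\[
u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big)+u\big(a(x,t)-b(x,t)u^{1+\sigma}\big),\qquad 0=\Delta v-\mu v+\nu u
\]
with Neumann boundary conditions in a smooth bounded domain of $\R^N$. Here $\chi,\mu,\nu>0$, $\sigma\ge0$, and $a,b$ lie between positive constants. Kurt and Shen proved global existence for $\sigma>0$ and left open the regular logistic case $\sigma=0$. We show that also for $\sigma=0$ every positive classical solution is global, with no condition on $N$, on the parameters, or on the size of the initial function. If $N\le2$ or $a_{\inf}>\mu(\chi-1)$, then every solution is bounded, with an eventual bound independent of the initial function. The number $\mu(\chi-1)$ is optimal: for $\sigma=0$, $N\ge3$, $\chi>\frac{N+2}{N-2}$ and any $0<a_0<\mu(\chi-1)$, we construct on every ball a bounded Lipschitz coefficient $a(x,t)\ge a_0$ for which a solution blows up in infinite time.
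\end{abstract}

\section{Introduction and Main Results}

Cells which secrete a chemical and move up its gradient tend to aggregate. Systems describing this behavior go back to Keller and Segel \cite{KeSe}. A basic problem is to decide when aggregation produces a singularity, and whether logistic growth and death rule this out. For the model with constant sensitivity,
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\qquad 0=\Delta v-v+u,
\]
Tello and Winkler \cite{TeWi} obtained global bounded solutions when $N\le2$ or $b>\frac{N-2}N\chi$. In higher dimensions this requires the damping to be strong relative to $\chi$.

We consider the model with singular sensitivity,
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(\frac uv\nabla v)+u(a(x,t)-b(x,t)u^{1+\sigma}),& x\in\Omega,\\
0=\Delta v-\mu v+\nu u,& x\in\Omega,\\
\frac{\p u}{\p n}=\frac{\p v}{\p n}=0,& x\in\p\Omega,
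\end{cases}
\end{equation}
where $u$ is the cell density and $v$ is the concentration of the chemical. If $a=b=0$, solutions are global and bounded for $N=2$ \cite{FuSe}, while radial solutions can blow up in finite time for $N\ge3$ and $\chi>\frac{2N}{N-2}$ \cite{NaSe}. If $a,b$ are positive constants, $\sigma=0$ and $N=2$, Fujie, Winkler and Yokota \cite{FuWiYo} proved global existence, and they proved boundedness under the condition
\begin{equation}\label{old}
a_{\inf}>\begin{cases}\mu\chi^2/4,&0<\chi\le2,\\ \mu(\chi-1),&\chi>2.\end{cases}
\end{equation}
Kurt and Shen \cite[Theorem 1.2]{KuSh1} treated all dimensions and variable coefficients.\footnote{We always refer to the revised arXiv text of \cite{KuSh1}. To our recollection an earlier version announced global existence for $\sigma=0$ without extra assumptions. The revised text lists this as open, and \cite{KuSh2} quotes only the conditional result.} For $\sigma>0$ they proved global existence, and boundedness under \eqref{old}. For $\sigma=0$ they proved both properties under two further assumptions. The first is that $\int_\Omega u^{-1}$ is below an explicit level at some time. The second is that
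\begin{equation}\label{old2}
a_{\inf}>2\mu\big(\chi+2-2\sqrt{\chi+1}\big)+C\max\{\chi,\chi^2\},
\end{equation}
with $C>0$ depending on $\Omega$, $b$ and the other parameters. In \cite{KuSh2} they obtained absorbing sets under the same assumptions and asked whether the assumptions can be removed. For recent work on the sensitivities $\chi v^{-k}$, $0<k<1$, with large $b$, and on the sensitivities $\chi(1+v)^{-\beta}$, see \cite{Zh,ChRuSh} and their references.

The purpose of this paper is to answer this question. Throughout, $\Omega\subset\R^N$, $N\ge1$, is a smooth bounded domain, $\chi,\mu,\nu>0$ and $\sigma\ge0$ are constants, and $a,b$ are H\"older continuous functions on $\bar\Omega\times\R$ whose infima and suprema satisfy
\[
0<a_{\inf}\le a_{\sup}<\infty,\qquad 0<b_{\inf}\le b_{\sup}<\infty .
\]
The regularity of $a$ and $b$ enters only through local existence. The initial function satisfies
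\begin{equation}\label{init}
u_0\in C^0(\bar\Omega),\qquad u_0\ge0,\qquad u_0\not\equiv0 .
\end{equation}
We recall the following result from \cite[Proposition 1.1]{KuSh1}.

\begin{proposition}[Local existence]\label{local}
Under \eqref{init}, system \eqref{main} has a unique classical solution with $u(\cdot,0)=u_0$ on a maximal interval $(0,T_{\max})$. It is positive on $\bar\Omega\times(0,T_{\max})$, where $u\in C^{2,1}$ and $v\in C^{2,0}$. If $T_{\max}<\infty$, then $\limsup_{t\nearrow T_{\max}}\|u(\cdot,t)\|_\infty=\infty$ or $\liminf_{t\nearrow T_{\max}}\inf_\Omega v(\cdot,t)=0$.
\end{proposition}

Our condition for boundedness is
\begin{equation}\label{new}
N\le2\qquad\text{or}\qquad a_{\inf}>\mu(\chi-1).
\end{equation}

\begin{proposition}[Mass persistence]\label{mass}
Assume \eqref{init}.
\begin{itemize}
\item[(1)] For every $T<\infty$, $\int_\Omega u$ has a positive lower bound on $[0,\min\{T,T_{\max}\})$.
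\item[(2)] If \eqref{new} holds, there is $m_*>0$, independent of $u_0$, such that $\liminf_{t\to\infty}\int_\Omega u\ge m_*$ whenever $T_{\max}=\infty$.
\end{itemize}
\end{proposition}

Our first theorem says that any positive lower bound for $v$ gives an upper bound for $u$.

\begin{theorem}[$L^\infty$ estimate]\label{thm1}
For every $\delta>0$ there is a constant $C$, depending only on $\delta$, $\Omega$, $\chi$, $\mu$, $\nu$, $\sigma$, $a_{\sup}$, $b_{\inf}$ and $b_{\sup}$, such that every positive classical solution of \eqref{main} on $\bar\Omega\times[t_0,t_1]$ with $v\ge\delta$ satisfies
\[
\|u(\cdot,t)\|_\infty\le C\max\Big\{1,\frac1{t-t_0}\Big\}\qquad\text{for }t_0<t\le t_1 .
\]
\end{theorem}

The second theorem is the main result.

\begin{theorem}[Global existence and boundedness]\label{thm2}
Let $N\ge1$ and $\sigma\ge0$, and assume \eqref{init}.
\begin{itemize}
\item[(1)] $T_{\max}=\infty$.
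\item[(2)] If \eqref{new} holds, then $u$ is bounded, and $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le M^*$ with $M^*$ independent of $u_0$.
\end{itemize}
\end{theorem}

The third theorem shows that \eqref{new} cannot be dropped.

\begin{theorem}[Infinite-time blow-up]\label{thm3}
Let $\sigma=0$, $N\ge3$ and $\chi>\frac{N+2}{N-2}$. Let $\Omega$ be any ball and $b$ any positive constant. For every $a_0\in(0,\mu(\chi-1))$ there are a bounded Lipschitz function $a(x,t)\ge a_0$ and a positive $u_0\in C^0(\bar\Omega)$ such that
\[
\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty=\infty,\qquad \liminf_{t\to\infty}\int_\Omega u(\cdot,t)=0 .
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Theorem \ref{thm2} contains all three parts of \cite[Theorem 1.2]{KuSh1}. Indeed, \eqref{old} and \eqref{old2} each imply \eqref{new}, since $\frac{\chi^2}4-(\chi-1)=(\frac\chi2-1)^2$ and $2(\chi+2-2\sqrt{\chi+1})-(\chi-1)=(\sqrt{\chi+1}-2)^2$. If $\chi\le1$ or $N\le2$, no condition remains at all. For $N=2$ this removes \eqref{old} from the boundedness theorem of \cite{FuWiYo}.

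\item[(2)] Every $\chi>1$ exceeds $\frac{N+2}{N-2}$ for large $N$. Hence, for $\sigma=0$ and every $\chi>0$, the number $\mu(\chi-1)_+$ is the exact threshold for $a_{\inf}$ above which solutions are bounded in all dimensions.

\item[(3)] The coefficient in Theorem \ref{thm3} belongs to the class of \cite{KuSh1,KuSh2}, but it depends on $x$ and $t$. We do not know whether unbounded solutions exist for constant $a$. For $N\ge3$ we also leave boundedness undecided when $a_{\inf}=\mu(\chi-1)$, and when $a_{\inf}<\mu(\chi-1)$ and $\chi\le\frac{N+2}{N-2}$.

\item[(4)] The idea of Theorem \ref{thm1} for $\sigma=0$ is as follows. At a high maximum of $u$, the maximum principle forces $v$ to be of moderate size. On the other hand, a high maximum can only arise if a fixed amount of rescaled mass was present at each larger scale. Part of this mass survives, and each scale then contributes a fixed amount to $v$. This makes $v$ logarithmically large, a contradiction. The decay of a scale-invariant quantity is modeled on the $\varepsilon$-regularity method of \cite{CKN}, and the survival of mass plays the role that backward uniqueness plays in \cite{ESS}. That concentration weakens a decaying sensitivity by making $v$ large is the mechanism of the two-dimensional result \cite{FuSe}.
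\end{itemize}
\end{remark}

Section 2 collects estimates for $v$. Proposition \ref{mass} is proved in Section 3, and Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 4, 5 and 6.

\section{Preliminaries}

The letters $c,C$ denote positive constants which do not depend on the solution. Let $k_t(x,y)$ be the Neumann heat kernel of $\Omega$. For $0<t\le T$, with constants depending on $\Omega$ and $T$,
\begin{equation}\label{heat}
ct^{-\frac N2}e^{-C|x-y|^2/t}\le k_t(x,y),\qquad k_t(x,y)+\sqrt t\,|\nabla_xk_t(x,y)|\le Ct^{-\frac N2}e^{-c|x-y|^2/t};
\end{equation}
see \cite{ChKa} for the lower bound and \cite{EiIv} for the upper bounds. Let $G=\int_0^\infty e^{-\mu t}k_t\,dt$ be the Green function of $\mu-\Delta$, and put $\ell=|x-y|$ and $D=2\max\{1,\operatorname{diam}\Omega\}$. Integrating \eqref{heat}, or using the explicit formula if $N=1$, we get
\begin{equation}\label{green}
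G(x,y)\ge c\int_\ell^Dr^{1-N}dr\ge c\max\{1,\ell^{2-N}\},\qquad |\nabla_xG(x,y)|\le C\ell^{1-N}.
\end{equation}
Functions on $\Omega$ are extended by zero when integrated over balls, and we set
\[
\M_rf(x)=\sup_{0<\rho\le r}\rho^{-N}\int_{B_\rho(x)}|f| .
\]

\begin{lemma}\label{lemv}
Let $u\in C^0(\bar\Omega)$ be positive and $v(x)=\nu\int_\Omega G(x,y)u(y)\,dy$. Then:
\begin{itemize}
\item[(1)] $v\ge c\int_\Omega u$. If $N=2$, also $v(x)\ge c\ln(1/r)\int_{B_r(x)}u$ for $0<r<1$.
\item[(2)] $\displaystyle v(x)\ge c\int_0^1r^{1-N}\int_\Omega u(y)e^{-|x-y|/r}\,dy\,dr$.
\item[(3)] $\displaystyle\frac{|\nabla v|^2}{v^2}\le C\Big(\frac{\M_ru}v+\frac1{r^2}\Big)$ for all $r>0$. In particular, $\displaystyle\frac{|\nabla v|^2}{v^2}\le C\frac{\|u\|_\infty}v$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{green}. So does (2), because $\int_0^\ell r^{1-N}e^{-\ell/r}dr\le C\ell^{2-N}$.

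For (3) we use Hedberg's splitting \cite{He}. If $\ell\ge\rho$, then $|\nabla_xG|\le CG/\rho$. Summing over dyadic annuli in $B_\rho(x)$, we obtain
\[
|\nabla v|\le C\rho\,\M_ru+Cv/\rho\qquad\text{for }0<\rho\le r .
\]
Take $\rho=\min\{r,\sqrt{v/\M_ru}\}$. The last assertion follows on letting $r\to\infty$.
\end{proof}

An estimate of the last type also appears in \cite{ChRuSh}. Part (3) takes the place of the integral inequality \cite[Proposition 1.3]{KuSh1}.

\begin{lemma}\label{lemmax}
For $K\ge1$ there is $C_K$ such that, for all $q\in[\frac32,3]$,
\[
\int_{\R^N}(\M_Kf)^qe^{-|z|}\,dz\le C_K\int_{\R^N}|f|^qe^{-|z|}\,dz .
\]
\end{lemma}

\begin{proof}
Cover $\R^N$ by balls of radius $K$ whose doubles have bounded overlap. On each ball, $\M_Kf$ depends only on the values of $f$ in the double, where the weight varies by a factor at most $e^{4K}$. Apply the Hardy--Littlewood maximal theorem on each ball and sum.
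\end{proof}

\section{Mass persistence}

In this section we prove Proposition \ref{mass}. The next lemma develops the negative-power estimates of \cite{FuWiYo,KuSh1}. The new points are that positive powers are allowed and that the power is truncated. We write $\bar s=\min\{s,1\}$.

\begin{lemma}\label{lemPhi}
Let $q<1$, $q\ne0$ and $|\chi+q|<2$. Put
\[
\Phi(s)=\frac1{1-q}\Big(\frac{\bar s^{\,q}}q-\bar s\Big),\qquad
g(s)=\frac{1-\bar s^{\,1-q}}{1-q}\big(a_{\inf}-b_{\sup}\bar s^{\,1+\sigma}\big)-\mu .
\]
Then, for $0<t<T_{\max}$,
\begin{equation}\label{Phi}
\frac d{dt}\int_\Omega\Phi(u)\ge\Big(1-\frac{(\chi+q)^2}4\Big)\int_{\{u<1\}}u^{q-2}|\nabla u|^2+\int_\Omega g(u)\bar u^q .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi'(s)=(\bar s^{\,q-1}-1)/(1-q)$ is nonnegative and locally Lipschitz on $(0,\infty)$. Testing the first equation with $\Phi'(u)$ gives
\[
\frac d{dt}\int_\Omega\Phi(u)\ge\int_{\{u<1\}}u^q\big(|\nabla\ln u|^2-\chi\nabla\ln u\cdot\nabla\ln v\big)+\int_\Omega(g(u)+\mu)\bar u^q .
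\]
Testing the second equation with $\bar u^q/v$ and dropping nonnegative terms gives
\[
0\ge\int_{\{u<1\}}u^q\big(|\nabla\ln v|^2-q\nabla\ln u\cdot\nabla\ln v\big)-\mu\int_\Omega\bar u^q .
\]
Add the two inequalities and complete the square.
\end{proof}

Note that $g$ is bounded, that $\Phi$ has the sign of $q$, and that $|\Phi(s)|$ is comparable to $\bar s^{\,q}$.

\begin{lemma}\label{lem2d}
Let $N\le2$, $p=2+\sigma$, $m=\int_\Omega u$, $Y=\int_\Omega u^p$ and $Z=(Y/m^p)^{1/(p-1)}$. Then $(\ln Y)'\le C-cZ$.
\end{lemma}

\begin{proof}
The embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$, applied to $w^{(p+1)/2}$, and the Cauchy--Schwarz inequality give
\begin{equation}\label{GN2}
\int_\Omega w^{p+1}\le C\|w^{p/2}\|_{H^1}^2\int_\Omega w\qquad\text{for }0\le w\in C^1(\bar\Omega).
\end{equation}
We claim that, for each $\varepsilon>0$,
\begin{equation}\label{form}
\int_\Omega u^p|\nabla\ln v|^2\le\varepsilon\int_\Omega|\nabla u^{p/2}|^2+C_\varepsilon Y .
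\end{equation}
If $N=1$, then $|\nabla\ln v|\le C$ by \eqref{green}. Let $N=2$ and $r<\frac14$. Cover $\Omega$ by discs $B_r(x_i)$ whose triples have bounded overlap. We use the maximal theorem, then \eqref{GN2} with $w$ equal to $u$ times a cut-off, and Lemma \ref{lemv}(1). With all discs centered at $x_i$ and intersected with $\Omega$, this gives
\[
\int_{B_r}u^p\frac{\M_ru}v\le\frac C{\inf_{B_r}v}\int_{B_{2r}}u^{p+1}\le\frac C{\ln(1/4r)}\int_{B_{3r}}\big(|\nabla u^{p/2}|^2+C_ru^p\big).
\]
Sum over $i$, use Lemma \ref{lemv}(3), and take $r$ small. This proves \eqref{form}.

Testing the first equation with $u^{p-1}$ and using \eqref{form}, we find $Y'\le CY-c\|u^{p/2}\|_{H^1}^2$. By \eqref{GN2} and H\"older's inequality, $\|u^{p/2}\|_{H^1}^2\ge cm^{-1}\int_\Omega u^{p+1}\ge cYZ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
(1) Taking $q=-\chi$ in \eqref{Phi}, we get $\frac d{dt}\int_\Omega|\Phi(u)|\le C\int_\Omega|\Phi(u)|$. Hence $\int_\Omega\bar u^{-\chi}$ is bounded on $[\tau,\min\{T,T_{\max}\})$ for each $\tau>0$. Jensen's inequality, together with continuity near $t=0$, gives the claim.

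(2) Suppose first that $a_{\inf}>\mu(\chi-1)$. We can then choose $q\neq0$ with
\[
\max\{1-a_{\inf}/\mu,\,-2-\chi\}<q<\min\{1,\,2-\chi\}.
\]
Since $g(0+)=\frac{a_{\inf}}{1-q}-\mu>0$, there is $s_0\in(0,1)$ such that
\[
\int_\Omega g(u)\bar u^q\ge c\int_\Omega|\Phi(u)|-C|\{u\ge s_0\}| .
\]
If $q<0$, then $\frac d{dt}\int_\Omega|\Phi(u)|\le C-c\int_\Omega|\Phi(u)|$, and we conclude by Jensen's inequality.

If $q>0$, put $I=\int_\Omega\Phi(u)$ and $\psi=\min\{1,(2u/s_0-1)_+\}$. By the Sobolev and H\"older inequalities, for some $\kappa=\kappa(N)>0$,
\[
|\{u\ge s_0\}|\le\int_\Omega\psi^2\le C|\{\psi>0\}|^\kappa\|\psi\|_{H^1}^2\le CI^\kappa\Big(\int_{\{u<1\}}u^{q-2}|\nabla u|^2+I\Big).
\]
Thus \eqref{Phi} gives $I'\ge cI$ whenever $I$ is below a fixed positive level, and so $\liminf_{t\to\infty}I\ge c$. Since $I\le C(\int_\Omega u)^q$, the claim follows.

Now suppose that $N\le2$, and use the notation of Lemma \ref{lem2d}. From $m'\le a_{\sup}m-cm^p$ and that lemma we get $m\le C$ and $Y\le C$ for large $t$. For such $t$,
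\[
(\ln m)'\ge a_{\inf}-b_{\sup}\frac Ym=a_{\inf}-b_{\sup}ZY^{\frac{p-2}{p-1}}m^{\frac1{p-1}}\ge a_{\inf}-CZm^{\frac1{p-1}} .
\]
For a small fixed $\eta\in(0,1/p)$, the function $W=mY^{-\eta}$ therefore satisfies
\[
(\ln W)'\ge\tfrac12a_{\inf}+Z\big(c\eta-Cm^{\frac1{p-1}}\big).
\]
Since $m\le CW$, we have $(\ln W)'\ge\frac12a_{\inf}$ whenever $W$ is below a fixed level. Hence $\liminf_{t\to\infty}W\ge c$. Finally, $Y\ge cm^p$ gives $W\le Cm^{1-p\eta}$.
\end{proof}

\section{The $L^\infty$ estimate}

In this section we prove Theorem \ref{thm1}. Constants may depend on $\delta$, and $(u,v)$ is a positive classical solution with $v\ge\delta$ on each time interval that is mentioned.

\subsection{Estimates at a single scale}

In this subsection $\sigma=0$. Fix $x_0\in\bar\Omega$ and $0<r\le1$; no constant will depend on them. With $p>1$ to be chosen in Lemma \ref{lemE}, put
\[
\phi_r(x)=e^{-|x-x_0|/r},\qquad E(t,r)=\Big(r^{-N}\int_\Omega\big(r^2u(\cdot,t)\big)^p\phi_r\Big)^{1/p}.
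\]
In the proofs we use the variables $z=(x-x_0)/r$ and $\tau=t/r^2$, up to a translation of $\tau$. We write $U=r^2u$, $B=\nabla_z\ln v$ and $\phi=e^{-|z|}$. Integrals in $z$ are over $\Omega_r=(\Omega-x_0)/r$. The heat kernel of $\Omega_r$ satisfies \eqref{heat} for times at most $1$, with constants independent of $r$. We have
\[
U_\tau=\Delta U-\chi\nabla\cdot(UB)+U(r^2a-bU),
\]
and Lemma \ref{lemv}(3) gives
\begin{equation}\label{B}
|B|^2\le C\big(\M_KU+K^{-2}\big)\qquad\text{for all }K\ge1 .
\end{equation}
For every $q>0$,
\begin{equation}\label{id}
\begin{split}
\frac1q\frac d{d\tau}\int U^q\phi={}&(1-q)\int U^{q-2}|\nabla U|^2\phi-\chi(1-q)\int U^{q-1}\nabla U\cdot B\,\phi\\
&-\int U^{q-1}\nabla U\cdot\nabla\phi+\chi\int U^qB\cdot\nabla\phi+\int U^q(r^2a-bU)\phi .
\end{split}
\end{equation}

\begin{lemma}\label{lemE}
There is $p\in(1,\frac32]$ such that $Y(\tau)=\int U^p\phi=E(t,r)^p$ satisfies
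\begin{equation}\label{gron}
Y(\tau_2)+\int_{\tau_1}^{\tau_2}\!\!\int U^{p+1}\phi\le CY(\tau_1)\qquad\text{for }0\le\tau_2-\tau_1\le2 .
\end{equation}
Moreover, for a solution on $[t-r^2,t]$,
\begin{equation}\label{smooth}
E(t,r)\le C\qquad\text{and}\qquad E(t,r)\le C\sup_{t-r^2\le s\le t}r^{2-N}\int_\Omega u(\cdot,s)\phi_{2r}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla\phi|\le\phi$, identity \eqref{id} and Young's inequality give
\[
\frac1pY'+\frac{p-1}2\int U^{p-2}|\nabla U|^2\phi+b_{\inf}\int U^{p+1}\phi\le2\chi^2(p-1)\int U^p|B|^2\phi+\frac C{p-1}Y .
\]
By \eqref{B}, H\"older's inequality and Lemma \ref{lemmax}, $\int U^p|B|^2\phi\le C_1\int U^{p+1}\phi+CY$, with $C_1$ independent of $p\in(1,\frac32]$. Fix $p$ so that $4\chi^2(p-1)C_1\le b_{\inf}$. Then
\begin{equation}\label{en}
Y'+c\int|\nabla U^{p/2}|^2\phi+c\int U^{p+1}\phi\le CY,
\end{equation}
which implies \eqref{gron}. It also implies $Y'\le CY-cY^{1+1/p}$. Hence $Y\le C$ after one unit of time, which is the first bound in \eqref{smooth}.

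For the second bound, let $A$ be the supremum in \eqref{smooth} and let $f=U^{p/2}\phi^{1/2}$. Then $\|f\|_2^2=Y$ and $\|f\|_{2/p}^2\le A^p$. The Gagliardo--Nirenberg inequality $\|f\|_2\le C\|f\|_{H^1}^\vartheta\|f\|_{2/p}^{1-\vartheta}$, where $\vartheta\in(0,1)$, holds on $\Omega_r$ uniformly in $r\le1$, by scaling. So \eqref{en} yields
\[
(Y/A^p)'\le C\,Y/A^p-c\,(Y/A^p)^{1/\vartheta},
\]
and $Y\le CA^p$ after one unit of time.
\end{proof}

The next lemma shows that smallness passes to smaller scales.

\begin{lemma}\label{lemdecay}
There are $\theta\in(0,\frac14]$ and $\varepsilon_0>0$ such that, for a solution on $[t-r^2,t]$ and $0<\varepsilon\le\varepsilon_0$,
\[
E(t-r^2,r)\le\varepsilon\quad\Longrightarrow\quad E(t-\theta^2r^2,\theta r)\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\tau=0$ correspond to the time $t-r^2$. By \eqref{gron} and the inequality $U^{3/2}\le U^p+U^{p+1}$,
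\[
\sup_{0\le\tau\le1}\int U\phi\le C\varepsilon,\qquad\int_0^1\!\!\int U^{3/2}\phi\le C\varepsilon^p .
\]
Hence \eqref{B}, H\"older's inequality and Lemma \ref{lemmax} give
\begin{equation}\label{drift}
\int_0^1\!\!\int U|B|\phi\le C_K\varepsilon^p+C\varepsilon/K .
\end{equation}

Let $\theta\le\frac14$, $\tau_1\in[1-2\theta^2,1-\theta^2]$ and $\omega(z)=e^{-|z|/(2\theta)}$. Define $\psi(\tau)=e^{(\tau_1+\theta^2-\tau)\Delta}\omega$ for $0\le\tau\le\tau_1$, where $\Delta$ is the Neumann Laplacian of $\Omega_r$. By \eqref{heat} and $\int e^{|z|}\omega\le C\theta^N$,
\[
\psi(\tau_1)\ge c\,\omega,\qquad\psi(0)\le C\theta^N\phi,\qquad|\nabla\psi|\le C_\theta\phi,
\]
where $c$ and $C$ do not depend on $\theta$. Also
\[
\frac d{d\tau}\int U\psi\le\chi\int U|B||\nabla\psi|+a_{\sup}\int U\psi .
\]
Integrating this and using \eqref{drift}, we obtain
\[
\theta^{2-N}\int U(\tau_1)\,\omega\le C\theta^2\varepsilon+C_\theta\big(C_K\varepsilon^p+\varepsilon/K\big).
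\]
By the second bound in \eqref{smooth} at the scale $\theta r$, an estimate of the same form holds for $E(t-\theta^2r^2,\theta r)$. Choose $\theta$ small, then $K$ large, and then $\varepsilon_0$ small.
\end{proof}

The following lemma shows that mass which is present at the scale $r$ partly survives for a time $r^2$.

\begin{lemma}\label{lempos}
For every $\varepsilon>0$ there is $\eta>0$ such that, for a solution on $[t-3r^2,t]$,
\[
E(t-r^2,r)\ge\varepsilon\quad\Longrightarrow\quad r^{2-N}\int_\Omega u(\cdot,t)\phi_r\ge\eta .
\]
\end{lemma}

\begin{proof}
Again let $\tau=0$ correspond to $t-r^2$. By \eqref{smooth}, $Y(-1)\le C$. So \eqref{gron} gives
\[
\int_{-1}^1\!\int U^{p+1}\phi\le C,\qquad Y\ge c\varepsilon^p\ \text{ on }[-1,0].
\]
Choose $\tau_0\in[-1,0]$ with $\int U(\tau_0)^{p+1}\phi\le C$. For $0<q\le\frac12$ and $\lambda=\frac1{p+1-q}\in[\frac13,1]$, H\"older's inequality gives $Y\le(\int U^q\phi)^\lambda(\int U^{p+1}\phi)^{1-\lambda}$. Therefore $\int U(\tau_0)^q\phi\ge c_\varepsilon>0$, with $c_\varepsilon$ independent of $q$.

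For these $q$ the first term on the right of \eqref{id} is positive and absorbs the other terms containing $\nabla U$. Using \eqref{B} and Lemma \ref{lemmax}, we get
\[
\frac1q\frac d{d\tau}\int U^q\phi\ge-C\int U^q\big(1+|B|^2+U\big)\phi\ge-C\Big(1+\int U^{p+1}\phi\Big),
\]
with $C$ independent of $q$. Thus $\int U(1)^q\phi\ge c_\varepsilon-Cq$. Fix $q$ so small that the right side is at least $c_\varepsilon/2$. H\"older's inequality then bounds $\int U(1)\phi$ from below.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
By translation and restriction we may assume that $t_0=0$ and $t_1\le1$. Let $\Lambda$ be the maximum of $tu(x,t)$ on $\bar\Omega\times[0,t_1]$. Suppose it is attained at $(x_0,t_*)$, and put $M=u(x_0,t_*)\ge\Lambda$. We have to bound $\Lambda$, so we may assume that it is large.

At $(x_0,t_*)$ we have $u_t\ge-M/t_*$, $\nabla u=0$ and $\Delta u\le0$. This is also true if $x_0\in\p\Omega$. In that case the Neumann condition gives $\nabla u=0$, so the Hessian is nonpositive in all inward directions, and hence in all directions. The first equation of \eqref{main} can be written as
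\[
u_t=\Delta u-\chi\nabla u\cdot\nabla\ln v+\chi u\Big(|\nabla\ln v|^2+\frac{\nu u}v-\mu\Big)+au-bu^{2+\sigma}.
\]
Dividing by $M^2$ and using Lemma \ref{lemv}(3), we obtain
\begin{equation}\label{maxp}
b_{\inf}M^\sigma\le\frac C{v(x_0,t_*)}+\frac{a_{\sup}+1}\Lambda .
\end{equation}
If $\sigma>0$, this bounds $M$, and we are done. Let $\sigma=0$. Then \eqref{maxp} gives
\begin{equation}\label{vup}
v(x_0,t_*)\le C .
\end{equation}

Put $r_i=\theta^i\sqrt{t_*/3}$. For $\kappa\in(0,1)$ to be chosen, let $l$ be the first index with $Mr_l^2\le\kappa$, and write $r=r_l$. Since $Mr_0^2=\Lambda/3>\kappa$, we have
\begin{equation}\label{l}
Mr^2>\kappa\theta^2,\qquad\Lambda\le3\kappa\theta^{-2l}.
\end{equation}
For times in $[t_*/2,t_*]$ we have $u\le2M$, and hence $|\nabla\ln v|\le C\sqrt M$. The variation of constants formula on $[t_*-r^2,t_*]$ and \eqref{heat} give
\[
M\le Cr^{-N}\int_\Omega u(\cdot,t_*-r^2)\phi_r+CM\big(r\sqrt M+r^2\big)\le Cr^{-2}E(t_*-r^2,r)+C\sqrt\kappa\,M .
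\]
Fix $\kappa$ so that the last term is at most $M/2$. By \eqref{l}, $E(t_*-r_l^2,r_l)>\varepsilon$ for a fixed $\varepsilon\in(0,\varepsilon_0]$. Lemma \ref{lemdecay} then forces $E(t_*-r_i^2,r_i)>\varepsilon$ for all $0\le i\le l$. By Lemma \ref{lempos},
\[
\int_\Omega u(\cdot,t_*)\phi_{r_i}\ge\eta r_i^{N-2}\qquad\text{for }0\le i\le l .
\]
Since $\phi_\rho$ increases with $\rho$, Lemma \ref{lemv}(2) yields
\[
v(x_0,t_*)\ge c\sum_{i=1}^l\eta r_i^{N-2}\int_{r_i}^{r_i/\theta}\rho^{1-N}d\rho\ge c\,l .
\]
By \eqref{vup}, $l$ is bounded. By \eqref{l}, so is $\Lambda$.
\end{proof}

\section{Global existence and boundedness}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Suppose that $T_{\max}<\infty$. By Proposition \ref{mass}(1) and Lemma \ref{lemv}(1), $v$ has a positive lower bound on $\bar\Omega\times(0,T_{\max})$. Theorem \ref{thm1} with $t_0=T_{\max}/2$ shows that $u$ stays bounded as $t\nearrow T_{\max}$. This contradicts Proposition \ref{local}.

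(2) By Proposition \ref{mass}(2) and Lemma \ref{lemv}(1), there is $\delta>0$, independent of $u_0$, such that $v\ge\delta$ for all large $t$. Apply Theorem \ref{thm1} on the intervals $[t-1,t]$.
\end{proof}

\section{Infinite-time blow-up}

In this section we prove Theorem \ref{thm3}. We first construct a connected unbounded family of steady states whose coefficients $a$ are uniformly regular. Then we move slowly along this family.

Let $\Omega=B_R(0)$. Replacing $(u,v)$ by $(bu,bv/\nu)$, we may assume $b=\nu=1$. Let $X$ be the Banach space of radial functions $v\in C^5(\bar\Omega)$ with $\frac{\p v}{\p n}=\frac{\p\Delta v}{\p n}=0$ on $\p\Omega$. If $v$ and $u=\mu v-\Delta v$ are positive, then $(u,v)$ is a steady state of \eqref{main} with $a$ equal to
\[
A[v]=u-\frac1u\nabla\cdot\Big(\nabla u-\chi\frac uv\nabla v\Big).
\]

\begin{proposition}\label{family}
Under the assumptions of Theorem \ref{thm3} there is $L>0$ such that the open set
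\[
\mathcal U=\big\{v\in X:\ v>0,\ u>0,\ A[v]>a_0\text{ on }\bar\Omega,\ \|A[v]\|_{C^1}<L\big\}
\]
has a connected component on which $u(0)$ is unbounded.
\end{proposition}

Fix $\alpha\in(a_0,\mu(\chi-1))$. Radial steady states solve
\begin{equation}\label{rad}
v''+\frac{N-1}rv'=\mu v-u,\qquad u'=\chi\frac{uv'}v+r^{1-N}J,\qquad J'=r^{N-1}u(u-a),
\end{equation}
where $J$ is the inward flux. We shall take $a=\alpha$ for $r<r_1$ and $a=\alpha+u$ for $r>r_1$, and let $J$ jump downward at $r_1$. The jump is then smoothed out. We use the Emden--Fowler variables
\[
\zeta=-\frac{rv'}v,\qquad P=\frac{r^2u}v,\qquad j=\frac{r^{2-N}J}u,\qquad F=jP=\frac{r^{4-N}J}v .
\]
With a dot denoting $r\frac d{dr}$, system \eqref{rad} gives
\begin{equation}\label{EF}
\begin{aligned}
\dot\zeta&=P-\zeta(N-2-\zeta)-\mu r^2,\\
\dot P&=P\big(2-(\chi-1)\zeta+j\big),\\
\dot j&=r^2(u-a)-j(N-2-\chi\zeta+j).
\end{aligned}
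\end{equation}

\subsection{Outer solutions}

Setting $j=0$ and $r=0$ in the first two equations, we get the planar form of the Lane--Emden equation,
\begin{equation}\label{LE}
\dot\zeta=P-\zeta(N-2-\zeta),\qquad\dot P=P\big(2-(\chi-1)\zeta\big).
\end{equation}
Since $(\chi-1)(N-2)>4$, the point $S=(N-2,0)$ is a saddle. Its stable direction has finite negative slope.

\begin{lemma}\label{lemGamma}
The branch of the stable manifold of $S$ in $\{P>0\}$ enters $\{\zeta<0\}$ in backward time. For some $\zeta_0>0$, the point $S$ and the adjacent part of this branch form the graph $\Gamma$ of a $C^1$ function on $[-\zeta_0,N-2]$.
\end{lemma}

\begin{proof}
The Pohozaev function $\mathcal E=\frac P{\chi+1}-\frac12\zeta(N-2-\zeta)$ satisfies
\[
\dot{\mathcal E}=(2\zeta-N+2)\mathcal E-\beta P,\qquad\beta=\frac{N-2}2-\frac N{\chi+1}>0 .
\]
If $\mathcal E\le0$ at some point of the branch, then $\mathcal E$ is negative afterwards and eventually decreasing. This contradicts $\mathcal E\to0$, so $\mathcal E>0$ on the branch. Also $\zeta<N-2$ there, because otherwise $\zeta$ would increase away from $N-2$. Hence $\dot\zeta\ge\frac{\chi-1}{\chi+1}P$, and $dP/d\zeta$ is bounded as long as $\zeta\ge0$.

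In backward time the orbit therefore either crosses $\zeta=0$ transversally or converges to the origin. The latter is impossible, because $\mathcal E$ increases in backward time when $\zeta<\frac{N-2}2$.
\end{proof}

An \emph{outer solution} is a positive solution of \eqref{rad} on $[r_1,R]$ with $a=\alpha+u$ and $u'(R)=v'(R)=0$. For this choice of $a$ the system is homogeneous, so positive multiples of outer solutions are outer solutions.

\begin{lemma}\label{lemouter}
For every small $r_1>0$ there is a continuous function $\gamma_1$ on an interval $[-\zeta_0,\zeta_1]$, positive except that $\gamma_1(\zeta_1)=0$, whose graph $\Gamma_1$ has the following properties.
\begin{itemize}
\item[(1)] Each point of $\Gamma_1$ with $P>0$ is the value $(\zeta,P)(r_1)$ of an outer solution with $v(r_1)=1$, which depends continuously on the point.
\item[(2)] As $r_1\to0$, $\Gamma_1\to\Gamma$ in the Hausdorff distance, and $j(r_1)\to0$ uniformly for these solutions.
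\end{itemize}
\end{lemma}

\begin{proof}
With $u-a=-\alpha$, system \eqref{EF} is autonomous in $(\zeta,P,j,r^2)\in\R^4$. The equilibrium $S^*=(N-2,0,0,0)$ has the eigenvalues
\[
N-2,\qquad2-(\chi-1)(N-2),\qquad(\chi-1)(N-2),\qquad2 .
\]
Its stable manifold is that of \eqref{LE}. Its unstable manifold is an open subset of the invariant hyperplane $\{P=0\}$. The boundary conditions at $R$ describe the line $\Sigma=\{(0,P,0,R^2)\}$, which is transversal to this hyperplane.

We claim that $(0,0,0,R^2)$ lies on the unstable manifold. Let $K$ and $\psi$ be the radial solutions on $(0,R]$ of
\[
\Delta K=\mu K,\qquad\nabla\cdot\Big(\nabla\psi-\chi\frac\psi K\nabla K\Big)=-\alpha\psi,
\]
with value $1$ and derivative $0$ at $R$. The orbit in question is given by $\zeta=-rK'/K$ and $j=\alpha r^{2-N}\psi^{-1}\int_r^R\psi\rho^{N-1}d\rho$. As $r\to0$, $K\sim cr^{2-N}$ and $\zeta\to N-2$. The quotient $w=\psi/K$ satisfies
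\[
\big(r^{N-1}K^{2-\chi}w'\big)'=\big(\mu(\chi-1)-\alpha\big)r^{N-1}K^{2-\chi}w .
\]
Here we use $\alpha<\mu(\chi-1)$. It implies that $w\ge1$, and that $-w'\ge cr^{1-N}K^{\chi-2}\ge-c(K^{\chi-1})'$ for $r\le R/2$. Hence $\psi\ge cK^\chi$. On the other hand,
\[
r^{N-1}K^\chi(\psi/K^\chi)'=\alpha\int_r^R\psi\rho^{N-1}d\rho\ge0,
\]
so $\psi\le K^\chi$. Since $\chi(N-2)>N$, it follows that $0\le j\le Cr^2$. This proves the claim.

We now apply the inclination lemma \cite[Chapter 2, \S7]{PaMe} to the backward flow. It states that the backward images of an arc transversal to the unstable manifold of a hyperbolic equilibrium contain arcs which converge in $C^1$ to any given compact piece of the stable manifold. Take a piece extending slightly beyond both ends of $\Gamma$. For small $r_1$, the image of $\Sigma$ at the radius $r_1$ then contains an arc whose projection to the $(\zeta,P)$ plane is a graph $C^1$-close to this piece. The part with $P\ge0$ and $\zeta\ge-\zeta_0$ is $\Gamma_1$. Each orbit with $P>0$ determines an outer solution through $v'/v=-\zeta/r$ and $u=Pv/r^2$.
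\end{proof}

\subsection{Inner solutions}

For $h,s>0$, the \emph{inner solution} is the solution of \eqref{rad} with $a=\alpha$ and
\[
u(0)=h,\qquad v(0)=s,\qquad v'(0)=J(0)=0,
\]
in which $J$ is replaced by $J_+=\max\{J,0\}$ in the second equation. This truncation will turn out to be inactive for the solutions we select. The contraction principle gives local existence, uniqueness and continuous dependence on $(h,s)$. Since $u/v^\chi$ is nondecreasing, $u$ stays positive, and the solution continues as long as $\zeta$ and $P$ are bounded. The first equation of \eqref{EF} is unchanged, and the second becomes
\begin{equation}\label{Pplus}
\dot P=P\big(2-(\chi-1)\zeta\big)+F_+ .
\end{equation}
We write $m(r)=\int_0^ru\rho^{N-1}d\rho$.

\begin{lemma}\label{leminner}
There are $r_0,C_0>0$ such that the following hold for every inner solution on $[0,r]$ with $r\le r_0$.
\begin{itemize}
\item[(1)] $\zeta(r)\ge-\mu r^2/N$ and $v(r)\le2s$.
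\item[(2)] If $\zeta(r)<N-1$, then $m(r)\le C_0r^{N-2}v(r)$, and on $[0,r]$ we have $\zeta<N-1$ and $P\le C_0(1+P(r))$.
\item[(3)] If $0\le r'\le r$, $J(r')\le0$, $u(r')\le k$ and $(\chi\mu+2k)r^2<N$, then $u\le2k$ on $[r',r]$.
\item[(4)] If $h>\alpha$ and $J$ has a first positive zero $r'\le r$, then $u\le2\alpha$ on $[r',r]$ and $J(r)\le2\alpha m(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $(r^{N-1}v'/v)'\le\mu r^{N-1}$, and hence $v'/v\le\mu r/N$.

(2) If $\mu r_0^2<1$, then $\dot\zeta>0$ whenever $\zeta\ge N-1$. So $\zeta<N-1$ on $[0,r]$, and $\rho^{N-1}v(\rho)$ is increasing there. The bound for $m$ follows from
\[
m(r)=r^{N-2}\zeta(r)v(r)+\mu\int_0^rv\rho^{N-1}d\rho .
\]
Next, $\dot P\ge-CP$ and $\dot\zeta\ge P-C$. Integrating over $[\rho,e\rho]$ and using the bounds for $\zeta$, we get $P(\rho)\le C$ for $\rho\le r/e$. For $\rho\ge r/e$ we have $P(\rho)\le CP(r)$.

(3) As long as $u\le2k$, we have $J(\rho)\le4k^2\rho^N/N$, and so $u'(\rho)\le2k(\chi\mu+2k)\rho/N$. Thus $u$ cannot reach $2k$ on $[r',r]$.

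(4) The function $J$ is positive on $(0,r')$, so $J'(r')\le0$ and $u(r')\le\alpha$. Apply (3) with $k=\alpha$, and use $J'\le r^{N-1}u^2$.
\end{proof}

The next lemma says that an inner solution can come near $\Gamma$ only if it carries a definite flux.

\begin{lemma}\label{lemflux}
There is $c_0\in(0,\min\{r_0,1\})$ with $\operatorname{dist}((0,0),\Gamma)>c_0$ such that, for every inner solution on $[0,r]$ with $r\le c_0$,
\[
\operatorname{dist}\big((\zeta,P)(r),\Gamma\big)\le c_0\quad\Longrightarrow\quad F(r)\ge c_0 .
\]
\end{lemma}

\begin{proof}
If not, there are inner solutions and radii $r_i\to0$ such that $(\zeta,P)(r_i)$ approaches $\Gamma$ and $F_+(r_i)\to0$. We omit the index on the solutions. By Lemma \ref{leminner}, $\zeta$ and $P$ are uniformly bounded on $[0,r_i]$, and
\begin{equation}\label{Jsmall}
J(r)\le J(r_i)+\alpha m(r_i)\le o(1)\,r_i^{N-4}v(r_i)\qquad\text{for }r\le r_i .
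\end{equation}
Fix $\zeta_*$ with $\max\{N-4,\frac2{\chi-1}\}<\zeta_*<N-2$. Let $\rho_i\in(0,r_i]$ be the largest radius at which $\zeta\le\zeta_*$. On $[\rho_i,r_i]$ the function $r^{N-4}v$ is nonincreasing. By \eqref{Jsmall} and the boundedness of $\zeta$, it follows that $F_+\to0$ uniformly on $[\lambda\rho_i,r_i]$ for every $\lambda\in(0,1)$.

Use the time variable $\tau=\ln(r/\rho_i)$, and pass to a subsequence such that $\ln(r_i/\rho_i)\to T\in[0,\infty]$. By \eqref{EF} and \eqref{Pplus}, along a further subsequence $(\zeta,P)$ converges locally uniformly to a bounded solution of \eqref{LE}. The limit is defined for all real $\tau\le T$, and it satisfies $\zeta\ge0$, $P\ge0$ and $\zeta|_{\tau=0}\le\zeta_*$.

If $T<\infty$, the limit ends on $\Gamma$. If $T=\infty$, then $\zeta\ge\zeta_*$ for $\tau\ge0$, so $P\to0$. The limit then converges to $S$, because $\{S\}$ is the only nonempty compact invariant subset of $\{P=0,\ \zeta\ge\zeta_*\}$. In both cases the limit differs from $S$ and lies on the branch in Lemma \ref{lemGamma}. It therefore enters $\{\zeta<0\}$ in backward time, a contradiction.
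\end{proof}

\subsection{Proof of Proposition \ref{family} and Theorem \ref{thm3}}

\begin{proof}[Proof of Proposition \ref{family}]
Fix $r_1<\min\{c_0,R\}$ so small that the following hold: $\Gamma_1$ lies within distance $c_0/2$ of $\Gamma$; the outer solutions of Lemma \ref{lemouter} satisfy $F(r_1)\le c_0/2$; and
\[
\mu r_1^2/N<\zeta_0,\qquad2\alpha C_0r_1^2<c_0 .
\]
Let $\mathcal A\subset(0,\infty)^2$ be the set of pairs $(h,s)$ whose inner solution exists on $[0,r_1]$ and has $(\zeta,P)(r_1)$ strictly below $\Gamma_1$. This set is open. Closures and boundaries are taken in $(0,\infty)^2$.

By Lemma \ref{leminner} and continuous dependence, for $(h,s)\in\bar{\mathcal A}$ the inner solution exists on $[0,r_1]$ and satisfies
\begin{equation}\label{closure}
-\zeta_0<\zeta\le N-1,\qquad0<P\le C\qquad\text{on }(0,r_1].
\end{equation}
If $(h,s)\in\p\mathcal A$, then $(\zeta,P)(r_1)\in\Gamma_1$.

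\medskip
\emph{Step 1: $(h,s)\in\mathcal A$ for small $s$, locally uniformly in $h$.}
The trajectory $(\zeta,P)$ starts at the origin. As long as its distance from $\Gamma$ exceeds $c_0$, it stays below both $\Gamma$ and $\Gamma_1$, and there $P\le C$ and $\zeta\le N-2-c_1$ for some fixed $c_1\in(0,1)$. So it suffices to show that there is no first radius $r^*\le r_1$ at which the distance equals $c_0$.

Suppose there is one. On $(0,r^*]$ we have $u=Pv/r^2\le Cs/r^2$. By Lemma \ref{leminner}(3), $u\le2h$ up to a radius depending only on $h$. Hence $u\le\min\{2h,Cs/r^2\}$ on $(0,r^*]$ when $s$ is small. Since $r^{N-2-c_1}v$ is nondecreasing there,
\[
J(r^*)\le\int_0^{r^*}uPv\,r^{N-3}dr\le C(r^*)^{N-2-c_1}v(r^*)\int_0^{r_1}\min\Big\{2h,\frac{Cs}{r^2}\Big\}r^{c_1-1}dr .
\]
The last integral tends to $0$ as $s\to0$. Thus $F(r^*)<c_0$ for small $s$, contrary to Lemma \ref{lemflux}.

\medskip
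\emph{Step 2: there are $s_0$ and $h_0>2\alpha$ such that $(h,s_0)\notin\bar{\mathcal A}$ for $h\ge h_0$.}
Let $(h,s)\in\bar{\mathcal A}$. By \eqref{closure}, $u(r_1)\le Cs/r_1^2$. If $h$ is larger than this number and than $2\alpha$, the maximum $M\ge h$ of $u$ on $[0,r_1]$ is attained at some $r'<r_1$. By Lemma \ref{leminner}(4), the truncation is inactive near $r'$. As in \eqref{maxp}, we get
\[
M\le\alpha+\chi\Big(\frac Mv+\frac{v'^2}{v^2}\Big)\qquad\text{at }r' .
\]
On $[0,r_1]$ we have $-rM/N\le v'\le\mu rv/N$. So $v'^2/v^2\le PM/v+C$ at $r'$, and hence $M\le C+CM/v(r')$. For large $h$ this gives $v(r')\le C$, and then
\[
s\le v(r')+\frac{r'^2M}{2N}=v(r')\Big(1+\frac{P(r')}{2N}\Big)\le C .
\]
The last constant is independent of $h$ and $s$. Take $s_0$ larger than it, and then take $h_0$ large.

\medskip
\emph{Step 3: matching.}
The signed distance to $\p\mathcal A$ is continuous on $[h_0,\infty)\times(0,s_0]$. By Steps 1 and 2 it has opposite signs for small $s$ and for $s=s_0$. Thus its zero set is compact over bounded intervals of $h$, and its degree in $s$ is nonzero. By the Leray--Schauder continuation principle \cite{LeSc}, there is a connected set
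\[
\mathcal C\subset\p\mathcal A\cap\big([h_0,\infty)\times(0,s_0)\big)
\]
on which $h$ is unbounded. From now on, constants are uniform over $\mathcal C$.

Let $(h,s)\in\mathcal C$. By Lemma \ref{lemflux}, $F(r_1)\ge c_0$. If $J$ vanished somewhere in $(0,r_1]$, Lemma \ref{leminner} would give $F(r_1)\le2\alpha C_0r_1^2<c_0$. Hence $J>0$ on $(0,r_1]$, and the inner solution solves \eqref{rad} with $a=\alpha$. Since $r^2u=Pv\le2s_0P\le C$, the third equation of \eqref{EF} gives $0<j\le C$. In particular, $P(r_1)=F(r_1)/j(r_1)\ge c$.

Extend $(u,v)$ to $[r_1,R]$ by the outer solution with the same values of $v$, $\zeta$ and $P$ at $r_1$. Then $v$ is $C^2$, $u$ is continuous, and $J$ jumps downward at $r_1$. Put $\lambda=v(r_1)\le2s_0$, $w=v/\lambda$ and $\omega=u/\lambda$. On each of the intervals $[r_1/2,r_1]$ and $[r_1,R]$, the functions $w$ and $\omega$ have uniform positive lower bounds and uniform bounds for derivatives of every order. On the first interval this follows from \eqref{rad}, \eqref{EF} and the bounds just proved. On the second it follows from the compactness of $\Gamma_1\cap\{P\ge c\}$.

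\medskip
\emph{Step 4: smoothing.}
For radial functions $f$, consider $\mathcal L[f]=(\mu f-\Delta f)(A[\lambda f]-\alpha)$. It has the form
\[
\mathcal L[f]=f''''+g_1f'''+g_0,
\]
where $g_0$ and $g_1$ are smooth functions of $(\lambda,r,f,f',f'')$ for $r,f>0$. The distribution $\mathcal L[w]$ is a nonnegative measure. Indeed, it equals $0$ for $r<r_1$, it equals $\lambda\omega^2$ for $r>r_1$, and the jump of $J$ contributes a positive point mass at $r_1$.

Let $\eta_\varepsilon\ge0$ be a standard one-dimensional mollifier. Let $\xi$ be a fixed cut-off function supported in $(r_1/2,R)$ and equal to $1$ near $r_1$. Define
\[
w_\varepsilon=w+\xi\,(w*\eta_\varepsilon-w).
\]
Since $w'''$ is bounded, $w_\varepsilon-w=O(\varepsilon)$ in $C^2$, and $g_0,g_1$ evaluated along $w$ are Lipschitz in $r$. Therefore
\[
\mathcal L[w_\varepsilon]=\mathcal L[w]*\eta_\varepsilon+O(\varepsilon)\ge-C\varepsilon
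\]
in a fixed neighborhood of $r_1$. Outside this neighborhood, $w_\varepsilon-w=O(\varepsilon)$ in $C^4$, and the same lower bound holds. So we can fix one $\varepsilon$ for all of $\mathcal C$ such that $w_\varepsilon>0$, $\mu w_\varepsilon-\Delta w_\varepsilon>0$ and $A[\lambda w_\varepsilon]>a_0$.

On $[0,r_1/2]$ we have $A[\lambda w_\varepsilon]=\alpha$. On $[r_1/2,R]$, $w_\varepsilon$ is uniformly bounded in $C^5$, and $w_\varepsilon$ and $\mu w_\varepsilon-\Delta w_\varepsilon$ are uniformly positive. Hence $\|A[\lambda w_\varepsilon]\|_{C^1}<L$ for some fixed $L$. The map $(h,s)\mapsto\lambda w_\varepsilon$ is continuous from $\mathcal C$ to $X$, by continuous dependence and, near the origin, by elliptic regularity. Its image is a connected subset of $\mathcal U$ on which $u(0)=h$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The component in Proposition \ref{family} is an open connected subset of a Banach space, so any two of its points can be joined in it by a polygonal path. Hence it contains an infinite polygonal path along which $u(0)$ is unbounded. Parametrize this path smoothly by $t\in[0,\infty)$, resting for a while at each vertex. Let $v(\cdot,t)$ be the resulting function, and put
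\[
u=\mu v-\Delta v,\qquad a(\cdot,t)=A[v(\cdot,t)]+\frac{u_t}u .
\]
Then $(u,v)$ is a positive classical solution of \eqref{main}. Each segment is a compact subset of $\mathcal U$. By traversing each segment slowly enough, we can therefore arrange that
\[
a>a_0,\qquad\|a(\cdot,t)\|_{C^1}\le L+1,\qquad|a_t|\le1\qquad\text{for all }t\ge0 .
\]
Extend $a$ by $a(\cdot,0)$ for $t<0$, and take $u_0=u(\cdot,0)$. By construction, $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty=\infty$. If $\liminf_{t\to\infty}\int_\Omega u$ were positive, Lemma \ref{lemv}(1) and Theorem \ref{thm1} would show that $u$ is bounded. Hence this limit inferior is zero.
\end{proof}

\end{document}
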